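\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BU}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\theoremstyle{plain}
\newtheorem{tm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Global and regional blow-up without sign condition for weakly superlinear
heat equations, and the blow-up sets of controlled heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
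We study blow-up sets in two settings where solutions have no sign:
(a) weakly superlinear heat equations and systems; (b) linear heat equations and systems
with an internal control.

In (a), the nonlinearity is $Ku\log^p(a+|u|)$, possibly localized in a subdomain $\omega$,
and the initial data are arbitrary bounded scalar or vector functions. For $1<p<2$ we prove that
blow-up is always global. For $p=2$ we prove that it is always at least regional. If moreover $\omega$
is convex, then within $\overline\omega$ the blow-up set is exactly a union of balls of radius
$\pi/\sqrt K$, and we identify the limiting profile. For every $p>1$ we find the exact rate of
$\log\|u(t)\|_\infty$ and show that the existence time is continuous. Linear unique continuation
estimates only reach $p<3/2$. We pass this exponent by a Carleman estimate for the nonlinear
operator itself.

In (b), we show that a nonempty closed set is the blow-up set of a controlled solution if and only if
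each of its connected components meets the closure of the control region.
\end{abstract}

\section{Introduction}

Solutions of $\partial_tu-\Delta u=f(u)$ may blow up at a single point when $f$ is a power or an
exponential \cite{FML85,QS19}. Lacey \cite{Lac86} discovered that slower growth produces larger blow-up
sets. For $f(u)\sim u\log^pu$, he exhibited blow-up in the whole domain when $1<p<2$ and in a region when
$p=2$, whereas single-point blow-up persists for $p>2$. Galaktionov and V\'azquez \cite{GV93,GV96}
described the asymptotics of positive symmetric solutions by a Hamilton--Jacobi equation, and found the
profile $\cos^2(|x|/2)$, $|x|\le\pi$, for $p=2$. Recently Le Balc'h and Souplet \cite{LBS26} proved that
\emph{every nonnegative} blow-up solution blows up globally if $p<2$ and at least regionally if $p=2$,
even when the source acts only in a subdomain. Other recent work on nonlinearities without scale
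invariance, such as \cite{Cha26,FII26}, deals with faster growth, again for nonnegative solutions.

The lower bounds in \cite{Lac86,GV93,GV96,LBS26} depend on positivity: a large positive source,
transported by a positive kernel, makes the solution large elsewhere. For a solution which changes sign,
or for a system, these contributions may cancel. The size of the blow-up set is then a question of
quantitative unique continuation. If the nonlinearity is treated as a potential $V$ of size
$\log^p\|u\|_\infty$, the estimate of \cite{FCZ00} loses a factor $\exp(C\|V\|_\infty^{2/3})$, and the
exponent $2/3$ is optimal for general systems \cite{DZZ08}. This loss is negligible against $\|u\|_\infty$
only for $p<3/2$. Our first group of results shows that the threshold is nevertheless $p=2$ for all
solutions, and that for $p=2$ in a convex domain cancellation does not even shorten the radius $\pi$.

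Blow-up sets also appear in control theory. Lin \cite{Lin18} showed that a localized control can make the
linear heat equation blow up at a given time. Lin and Zaag \cite{LZ22} realized any single point of the
control region as the blow-up set. The paper \cite{LBS26} realized the whole domain, and sets lying between
two small concentric balls in the control region. Our last result determines all the sets that can occur.

Throughout, $\Omega\subset\R^N$ is a bounded $C^2$ domain, $N,m\ge1$, and $\nu$ denotes outer normals.
For $u:[0,T)\times\Omega\to\R^m$ with $T<\infty$, the \emph{blow-up set} $\BU(u)$ consists of the points
$x\in\overline\Omega$ such that $u$ is unbounded in every neighborhood of $(T,x)$.

\subsection{Blow-up of solutions with arbitrary initial data}

Let $\omega\subset\Omega$ be a $C^2$ domain, possibly equal to $\Omega$. We consider
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
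\partial_tu-\Delta u=1_\omega f(u)&\text{in }(0,T)\times\Omega,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0\in L^\infty(\Omega;\R^m),
\end{array}\right.
\end{equation}
where
\begin{equation}\label{model}
f(z)=Kz\log^p(a+|z|),\qquad z\in\R^m,\quad p>1,\quad K>0,\quad a\ge1.
\end{equation}
Here $T\in(0,\infty]$ is the maximal existence time, so that $\|u(t)\|_\infty\to\infty$ as $t\to T$
if $T<\infty$. For open sets $O$ we write
\[
M_O(t)=\|u\|_{L^\infty((0,t)\times(O\cap\Omega))},\qquad M(t)=M_\Omega(t),\qquad
\beta=\frac1{p-1},\qquad L(t)=\Big(\frac{\beta}{K(T-t)}\Big)^{\beta}.
\]
Below the critical exponent, every open set sees the full blow-up rate.

\begin{tm}\label{T1}
Let $1<p<2$ and let $u$ solve \eqref{eq}, \eqref{model} with $T<\infty$. Then
$\BU(u)=\overline\Omega$. More precisely, for each nonempty open set $O\subset\Omega$ there is $C>0$
such that, for $t$ close to $T$,
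\[
M_O(t)\ge M(t)\exp\big[-CL(t)^{p/2}\big].
\]
Moreover $\log M_O(t)/L(t)\to1$ as $t\to T$.
\end{tm}

At the critical exponent, the blow-up set and the profile are governed by one compact set.

\begin{tm}\label{T2}
Let $p=2$ and let $u$ solve \eqref{eq}, \eqref{model} with $T<\infty$. There is a nonempty compact set
$S\subset\overline\omega$ with the following properties.
\begin{itemize}
\item[(i)] The set $\BU(u)$ has nonempty interior, and
$S\subset\BU(u)\subset\{x;\ \dist(x,S)\le\pi/\sqrt K\}$.
\item[(ii)] Assume that $\omega$ is convex. Then
\[
\BU(u)\cap\overline\omega=\big\{x\in\overline\omega;\ \dist(x,S)\le\pi/\sqrt K\big\},
\]
and for every nonempty open set $O\subset\omega$,
\[
\lim_{t\to T}K(T-t)\log\big(a+\|u(t)\|_{L^\infty(O)}\big)=\sup_OW,\qquad
W(x):=\cos^2\Big(\tfrac12\min\big\{\sqrt K\dist(x,S),\pi\big\}\Big).
\]
\end{itemize}
\end{tm}

When $\omega=\Omega$ is convex, (ii) describes the whole blow-up set. In particular, blow-up is then global
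whenever $K\le\pi^2/\operatorname{diam}(\Omega)^2$. The rates in both theorems rely on the next result.

\begin{tm}\label{T3}
Let $p>1$ and let $u$ solve \eqref{eq}, \eqref{model}.
\begin{itemize}
\item[(i)] We have $\log(a+\|u(t)\|_\infty)\le C(1+(T-t)^{-\beta})$ on $[0,T)$, where
$(T-t)^{-\beta}=0$ if $T=\infty$. The constant is uniform for $u_0$ in bounded subsets of $L^\infty$
and $K$ in compact subsets of $(0,\infty)$.
\item[(ii)] If $T<\infty$, there are $C,\kappa>0$ such that, for $t$ close to $T$,
\[
L(t)\le\log(a+\|u(t)\|_\infty)\le L(t)+CL(t)^{1-\kappa}.
\]
\item[(iii)] The map $(K,u_0)\mapsto T$ is continuous from $(0,\infty)\times L^\infty(\Omega;\R^m)$
to $(0,\infty]$.
\end{itemize}
\end{tm}

\begin{rmk}
(a) For $m=1$ and $u_0\ge0$, global blow-up for $p<2$, the nonempty interior of $\BU(u)$ for $p=2$, and
Theorem~\ref{T3}(i), (iii) are due to \cite{LBS26}. We know of no earlier lower bound on the blow-up set of
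general sign-changing solutions of \eqref{eq}, \eqref{model}. For subcritical powers, the sign condition was
removed from the blow-up rate in \cite{GMS04} and from the continuity of $T$ in \cite{Q03}.

(b) The range $p<2$ in Theorem~\ref{T1} is optimal. By Theorem~\ref{T2}(i), blow-up is not global when
$p=2$, $\omega\ne\Omega$ and $K$ is large.

(c) Pointwise lower bounds like those of \cite{LBS26} are false in our setting, since an odd solution
vanishes on a hyperplane. This is why we take suprema over open sets. In Theorem~\ref{T1} the supremum is
also over past times, and we do not prove the corresponding bound at each fixed time. For $p=2$ we do not
determine $\BU(u)$ outside $\overline\omega$, nor all of it when $\omega$ is not convex.
\end{rmk}

\begin{rmk}
Let us describe the proofs. Write $f=\nabla F$ and $G(z)=z\cdot f(z)-2F(z)$. Although $F$ has size
$|z|^2\log^p|z|$, the function $G$ has only size $|z|^2\log^{p-1}|z|$.
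\begin{itemize}
\item For Theorem~\ref{T1} we keep $f(u)$ in the symmetric part of the conjugated heat operator. The main
nonlinear error then involves $G$ instead of $F$. The jump of $1_\omega$ is absorbed by bending the weight
in a thin layer around $\partial\omega$.
\item For Theorem~\ref{T2}, the rescaled $\log|u|$ is only a subsolution of the limiting Hamilton--Jacobi
equation, with a defect caused by oscillation. The same Carleman identity shows that this defect obeys, in
a viscosity sense, a linear differential inequality along characteristics (Lemma~\ref{contact}). An
explicit barrier then shows that no defect develops on the characteristics issuing from $S$.
\item For Theorem~\ref{T3} we adapt Levine's concavity method \cite{Lev73}, following the ratio of the
energy to $\|u\|_2^2$ as a function of $\log\|u\|_2$.
\end{itemize}
Variational nonlinearities have been built into unique continuation arguments before, for wave equations
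\cite{AS15} and for sublinear elliptic equations \cite{SW18,Ru18}. Weights with a corner at an interface
are used in \cite{LRR10}. The Hamilton--Jacobi limit and the use of trigonometric solutions go back to
\cite{GV93}, and relaxed limits to \cite{BP88}.
\end{rmk}

\subsection{Blow-up sets of internally controlled linear equations}

Now let $\omega$ be any nonempty open subset of $\Omega$, let $\mathsf A\in\R^{m\times m}$,
$\mathsf B\in\R^{m\times m'}$, and consider
\begin{equation}\label{ctrl}
\partial_tu-\Delta u=\mathsf Au+1_\omega\mathsf Bh\ \text{ in }(0,T)\times\Omega,\qquad
u=0\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0)=u_0.
\end{equation}
We assume the Kalman condition
$\operatorname{rank}[\mathsf B,\mathsf A\mathsf B,\dots,\mathsf A^{m-1}\mathsf B]=m$.
The heat equation is the case $m=m'=1$, $\mathsf A=0$, $\mathsf B=1$. The study of blow-up controllability
for coupled systems was proposed in \cite{LBS26}.

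\begin{tm}\label{T4}
Let $T>0$, $u_0\in L^\infty(\Omega;\R^m)$, and let $E\subset\overline\Omega$ be closed and nonempty.
There is a control $h\in L^\infty_{loc}([0,T);L^\infty(\omega))$ for which the solution of \eqref{ctrl}
satisfies $\BU(u)=E$ if and only if every connected component of $E$ meets $\overline\omega$.
In that case one can also arrange that $\BU(u_i)=E$ for $i=1,\dots,m$.
\end{tm}

\begin{rmk}
The controls in Theorem~\ref{T4} are open-loop, whereas \cite{Lin18,LZ22,LBS26} construct feedbacks.
The theorem allows, for instance, a curve which leaves $\omega$ and crosses $\Omega$. So a source without
sign can produce blow-up far from its support on a set with empty interior. Theorems~\ref{T1} and~\ref{T2}
show that the feedback \eqref{model} with $p\le2$ never does this.
\end{rmk}

\section{Lower estimates}

\subsection{A result for more general nonlinearities}

In this section $f=\nabla F$, where $F\in C^2(\R^m)$, $F(0)=0$ and $f(0)=0$. We set
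$G(z)=z\cdot f(z)-2F(z)$. Let $\Lambda(M)$ be the smallest $\Lambda\ge1$ such that
\begin{equation}\label{Lambda}
|f(z)|\le\Lambda^2|z|,\qquad |G(z)|\le\Lambda|z|^2\qquad\text{for }|z|\le M.
\end{equation}
Note that $2|F(z)|\le\Lambda^2|z|^2$ in the same range.

\begin{thm}\label{general}
Assume that $|f(z)|=o(|z|\log^2|z|)$ and $|G(z)|=o(|z|^2\log|z|)$ as $|z|\to\infty$, so that
$\Lambda(M)=o(\log M)$. Let $u$ solve \eqref{eq} with $T<\infty$. For every nonempty open set
$O\subset\Omega$ there is $C>0$ such that
\[
M_O(t)\ge M(t)\exp\big[-C\Lambda(M(t))\big]\qquad\text{for $t$ close to }T.
\]
In particular $\BU(u)=\overline\Omega$.
\end{thm}

For \eqref{model}, with $g(\sigma)=K\log^p(a+\sigma)$, we have
\begin{equation}\label{FG}
F(z)=\int_0^{|z|}\sigma g(\sigma)\,d\sigma\ge0,\qquad
G(z)=\int_0^{|z|}\sigma^2g'(\sigma)\,d\sigma\ge0.
\end{equation}
If $p\le2$, then $p-1\le p/2$, and so $\Lambda(M)\le C\log^{p/2}M$ for large $M$.
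Thus Theorem~\ref{T1} follows from Theorems~\ref{general} and~\ref{T3}(ii).

\subsection{Preliminaries and notation}

On compact subintervals of $(0,T)$, the functions $u$, $\partial_tu$ and $D^2u$ belong to $L^q$ for all
finite $q$. In particular $u$ and $\nabla u$ are continuous up to $\partial\Omega$. We extend $u$ by zero
outside $\Omega$. Kato's inequality gives
\begin{equation}\label{kato}
\partial_t|u|-\Delta|u|\le1_\omega|f(u)|\qquad\text{in }\mathcal D'((0,T)\times\R^N).
\end{equation}
Suppose that $x\in\Omega$, $\Lambda\ge1$, $t>\Lambda^{-2}$, and $|f(u)|\le\Lambda^2|u|$ in
$\mathcal Q=(t-\Lambda^{-2},t)\times B(x,\Lambda^{-1})$. After rescaling, the interior and boundary
parabolic estimates give
\begin{equation}\label{local}
|u(t,x)|+|\nabla u(t,x)|\le C\Lambda^{N+2}\|u\|_{L^2(\mathcal Q)}.
\end{equation}

Put $\cP U=\partial_tU-\Delta U-1_\omega f(U)$. We call $U$ \emph{admissible} if it is bounded, has compact
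support in $t$, and belongs to $H^1(\R;L^2(\Omega))\cap L^2(\R;H^2\cap H^1_0(\Omega))$.
If $0\le\chi\le1$ is a smooth cutoff with compact time support in $(0,T)$, then $\chi u$ is admissible and
\begin{equation}\label{cut}
\cP(\chi u)=(\partial_t\chi-\Delta\chi)u-2\nabla\chi\cdot\nabla u+1_\omega\big(\chi f(u)-f(\chi u)\big).
\end{equation}
This vanishes wherever $\chi$ is locally equal to $0$ or to $1$.

All our lower bounds on open sets come from the following inequality. Quadratic expressions in $\nabla v$
are summed over the components of $v$, and all integrals include the time variable.

\begin{lm}\label{identity}
Let $U$ be admissible, and let $\phi,b$ be real $C^2$ functions near its support. Set
\[
v=e^\phi U,\qquad c=\Delta\phi-b,\qquad q=\partial_t\phi+|\nabla\phi|^2,\qquad
Y=\partial_t+2\nabla\phi\cdot\nabla.
\]
Then
\begin{equation}\label{main}
\begin{aligned}
\|e^\phi\cP U\|_{L^2}^2+\|cv\|_{L^2}^2\ \ge{}&
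\iint_\Omega\Big[2D^2\phi(\nabla v,\nabla v)-c|\nabla v|^2
+\big(\tfrac12Yq+cq-\tfrac12\Delta b\big)|v|^2\Big]\\
&+\iint_\omega e^{2\phi}\big[c\,U\cdot f(U)-(Y\phi+\Delta\phi)G(U)\big]\\
&-\iint_{\partial\Omega}\partial_\nu\phi\,|\partial_\nu v|^2
-2\iint_{\partial\omega}\partial_\nu\phi\,e^{2\phi}F(U).
\end{aligned}
\end{equation}
\end{lm}

\begin{proof}
We have $e^\phi\cP U=I_1+I_2+cv$, where
\[
I_1=Yv+bv,\qquad I_2=-\Delta v-qv-1_\omega e^\phi f(U).
\]
Since $I_1\cdot I_2\le\frac14|I_1+I_2|^2$, it suffices to check that $\iint I_1\cdot I_2$ equals the
right-hand side of \eqref{main}. The integral of $\partial_tv\cdot\Delta v$ vanishes, so Rellich's identity
gives
\[
-\iint I_1\cdot\Delta v=\iint\big[2D^2\phi(\nabla v,\nabla v)-c|\nabla v|^2-\tfrac12\Delta b\,|v|^2\big]
-\iint_{\partial\Omega}\partial_\nu\phi\,|\partial_\nu v|^2.
\]
The vector field $Y$ has divergence $2\Delta\phi$. Hence
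$-\iint I_1\cdot qv=\iint(\frac12Yq+cq)|v|^2$. Finally,
$e^\phi f(U)\cdot I_1=e^{2\phi}[Y(F(U))+(Y\phi+b)U\cdot f(U)]$, and
\[
\iint_\omega e^{2\phi}Y(F(U))=-2\iint_\omega e^{2\phi}(Y\phi+\Delta\phi)F(U)
+2\iint_{\partial\omega}\partial_\nu\phi\,e^{2\phi}F(U).
\]
Substituting $b=\Delta\phi-c$ gives the remaining terms.
\end{proof}

\subsection{A nonlinear Carleman estimate}

Let $B\subset\Omega\setminus\partial\omega$ be an open ball with center $y$, and let $x_*\in\partial B$.
The point $x_*$ may lie on $\partial\omega$, on $\partial\Omega$, or on both. In these cases $B$ is tangent
to the corresponding boundary at $x_*$. Set
\[
\psi(x)=-\big|x-\tfrac12(y+x_*)\big|^2,\qquad \Phi=e^{\mu\psi},\qquad c_0=-\mu^2|\nabla\psi|^2\Phi.
\]
Then $D^2\Phi=\Phi(\mu^2\nabla\psi\otimes\nabla\psi-2\mu I)$. We fix $\mu$ large, and then a ball $B_*$
centered at $x_*$, of radius less than $1$, and a number $\gamma>0$, such that on $B_*$
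\begin{equation}\label{pc}
2D^2\Phi-c_0I\ge2\gamma I,\qquad 2D^2\Phi(\nabla\Phi,\nabla\Phi)+c_0|\nabla\Phi|^2\ge2\gamma.
\end{equation}
Shrinking $B_*$ and $\gamma$, we may also assume the following.
\begin{itemize}
\item $\partial_\nu\Phi\le-\gamma$ on $\partial\Omega\cap B_*$.
\item If $x_*\notin\partial\omega$, then $B_*\cap\partial\omega=\emptyset$.
\item If $x_*\in\partial\omega$, then $\overline{B_*}$ lies in a tubular neighborhood of $\partial\omega$
where the signed distance $r$ is $C^2$, and $|\nabla\Phi\cdot\nabla r|^2\ge2\gamma$ on $B_*$.
\end{itemize}
For positive parameters $\tau,\eta,Q,\Lambda$ and a time $t'$, define
\begin{equation}\label{weight}
\phi(t,x)=\tau\Phi(x)+\log\cosh(\eta\tau r(x))-\tau Q\Lambda^2(t-t')^2.
\end{equation}
The middle term is omitted if $x_*\notin\partial\omega$. Otherwise it lies in $[0,\eta\tau]$ on $B_*$.

\begin{lm}\label{carleman}
There is $\eta_0\in(0,1)$ with the following property. For $0<\eta\le\eta_0$ and $Q>0$ there is $C_0$
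such that
\[
\|e^\phi U\|_{L^2}\le\|e^\phi\cP U\|_{L^2}
\]
whenever $U$ is admissible, $|U|\le M$, $\Lambda=\Lambda(M)$, $\tau\ge C_0\Lambda$, and $U$ is supported
in $\{|t-t'|\le1/\Lambda\}\times B_*$.
\end{lm}

\begin{proof}
Assume $x_*\in\partial\omega$. The other case is the same, with $k=0$ and no integral over $\partial\omega$.
We take $C_0\ge1/\eta$ and apply \eqref{main} with
\[
k=\eta^2\tau^2\cosh^{-2}(\eta\tau r),\qquad b=\tau(\Delta\Phi-c_0)+k.
\]
With constants independent of $\eta$ and $Q$, we have $|\Delta k|\le C\eta^2\tau^2k$ and
\[
\nabla\phi=\tau\big(\nabla\Phi+O(\eta)\big),\qquad
D^2\phi=\tau\big(D^2\Phi+O(\eta)\big)+k\nabla r\otimes\nabla r,\qquad
c=\tau\big(c_0+O(\eta)\big).
\]
Moreover $\frac12Yq=\frac12\partial_t^2\phi+2D^2\phi(\nabla\phi,\nabla\phi)$.
Write $\partial_r=\nabla r\cdot\nabla$. For $\eta_0$ small, the term on $\partial\Omega$ in \eqref{main}
is nonnegative, and \eqref{pc} gives
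\begin{multline*}
2D^2\phi(\nabla v,\nabla v)-c|\nabla v|^2
+\big(2D^2\phi(\nabla\phi,\nabla\phi)+c|\nabla\phi|^2-\tfrac12\Delta k\big)|v|^2\\
\ge\gamma\tau^3|v|^2+k\big(2|\partial_rv|^2+\gamma\tau^2|v|^2\big).
\end{multline*}
From now on the constants may depend on $\eta$ and $Q$. On the support of $U$,
\[
|\partial_t\phi|\le C\tau\Lambda,\qquad |\partial_t^2\phi|\le C\tau\Lambda^2,\qquad
|Y\phi+\Delta\phi|\le C\tau^2.
\]
By \eqref{Lambda}, all the other volume terms in \eqref{main}, including $\|cv\|_{L^2}^2$, are bounded in
absolute value by $C\tau^2\Lambda\|v\|_{L^2}^2$. The one-dimensional trace inequality on normal segments
bounds the term on $\partial\omega$ by
\[
C\tau\Lambda^2\iint_{\partial\omega}|v|^2
\le C\Lambda^2\iint_{\{|r|<1/\tau\}}\big(\tau^2|v|^2+|\partial_rv|^2\big)
\le\frac{C\Lambda^2}{\tau^2}\iint k\big(\tau^2|v|^2+|\partial_rv|^2\big).
\]
These errors are absorbed when $\tau/\Lambda$ is large, and we are left with
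$\frac12\gamma\tau^3\|v\|_{L^2}^2\le\|e^\phi\cP U\|_{L^2}^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}

{\bf Step 1.} {\it Quiet points.}
Suppose that the estimate fails. Then there are $t_j\to T$ such that, with $M_j=M(t_j)$ and
$\Lambda_j=\Lambda(M_j)$,
\[
M_O(t_j)\le M_je^{-j\Lambda_j}.
\]
We have $\Lambda_j\to\infty$, since a nonlinearity of linear growth cannot produce blow-up.
Call a sequence $a_j\ge0$ \emph{negligible} if, for every $R>0$, we have $a_j\le M_je^{-R\Lambda_j}$ for
large $j$. Bounded sequences are negligible, because $\Lambda_j=o(\log M_j)$.
Call $x\in\overline\Omega$ \emph{quiet} if $M_{O'}(t_j-n/\Lambda_j)$ is negligible for some neighborhood
$O'$ of $x$ and some integer $n\ge0$. The quiet points form a relatively open set which contains $O$.

\smallskip
{\bf Step 2.} {\it If all points of an open ball $B\subset\Omega\setminus\partial\omega$ are quiet,
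then so is every $x_*\in\partial B$.}
Take $\Phi$ and $B_*$ as above. The set $\{\Phi\ge\Phi(x_*)\}$ is a closed ball contained in
$B\cup\{x_*\}$. Hence, for a small $\eps\in(0,\Phi(x_*))$,
\[
\cK=\big\{x\in\overline{B_*}\setminus\tfrac12B_*;\ \Phi(x)\ge\Phi(x_*)-4\eps\big\}
\]
is a compact subset of $B$. Here $\frac12B_*$ is the concentric ball of half the radius. Choose a
neighborhood $O'$ of $\cK$ and an integer $n$ such that $a_j=M_{O'}(t_j-n/\Lambda_j)$ is negligible.

Fix $\chi_0\in C_c^\infty(B_*)$ equal to $1$ on $\frac12B_*$, and $\chi_1\in C_c^\infty(-1,1)$ equal to $1$
on $[-\frac12,\frac12]$, both with values in $[0,1]$. For $T/2\le t'\le t_j-(n+1)/\Lambda_j$ we apply
Lemma~\ref{carleman} with
\[
U=\chi_0(x)\chi_1(\Lambda_j(t-t'))u,\qquad \eta=\min(\eta_0,\eps),\qquad Q=4+16\eps,\qquad
\tau=R\Lambda_j,
\]
where $R\ge C_0$ is arbitrary. Since $0<\Phi\le1$, we have $\phi\le2\tau$. On the support of $\cP U$,
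either $x\in\cK$ or $\phi\le\tau(\Phi(x_*)-3\eps)$. On the other hand, for a small fixed $\rho>0$, we have
$U=u$ and $\phi\ge\tau(\Phi(x_*)-\eps)$ on $\{|t-t'|\le\rho/\Lambda_j\}\times B(x_*,2\rho)$.
Using \eqref{cut} and \eqref{local}, we obtain for large $j$
\[
\sup_{B(x_*,\rho)}|u(t')|\le C\Lambda_j^{C}\big(e^{-2\eps R\Lambda_j}M_j+e^{2R\Lambda_j}a_j\big),
\]
uniformly in $t'$. As $R$ is arbitrary and $u$ is bounded for $t\le T/2$, the point $x_*$ is quiet.

\smallskip
{\bf Step 3.} {\it Conclusion.}
A component of $\Omega\setminus\partial\omega$ which contains a quiet point is entirely quiet. Otherwise it
would contain a ball of quiet points with a nonquiet point on its boundary, contrary to Step~2.

The set $O$ meets some component. If this component is not $\omega$, then, as $\Omega$ is connected, it
has a boundary point $x_*\in\Omega\cap\partial\omega$. It contains a small ball tangent to $\partial\omega$
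at $x_*$. So $x_*$ is quiet, and so are the nearby points of $\omega$. In all cases $\omega$ is quiet.
Step~2, applied to interior tangent balls, now shows that all points of $\overline\omega$ are quiet.

By compactness, $M_\omega(t_j-n/\Lambda_j)$ is negligible for some $n$. By \eqref{kato} and the maximum
principle, $M(t)\le\max(\|u_0\|_\infty,M_\omega(t))$. Hence $M(t_j-n/\Lambda_j)$ is negligible too.
But \eqref{kato} and \eqref{Lambda} give $M_j\le e^{n\Lambda_j}M(t_j-n/\Lambda_j)$, a contradiction. \qed

\section{Upper estimates}

This section contains the proof of Theorem~\ref{T3}. The constants have the uniformity stated in
assertion~(i), and $\lambda_1$ is the first Dirichlet eigenvalue of $\Omega$.

\smallskip
{\bf Step 1.} {\it Energy identities.}
At times when $u\ne0$, put $\ell=\log\|u\|_2$, $n=\ell'$, and
\[
D=\frac{\|\nabla u\|_2^2}{\|u\|_2^2},\quad
P=\frac{\int_\omega2F(u)}{\|u\|_2^2},\quad
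J=\frac{\int_\omega G(u)}{\|u\|_2^2},\quad
H=\frac{\|\partial_tu-nu\|_2^2}{\|u\|_2^2},\quad
\theta=\frac{\int_\omega|u|^2}{\|u\|_2^2}.
\]
Let $X=P-D$. The equation and the energy identity give
\[
n=X+J,\qquad (X\|u\|_2^2)'=2\|\partial_tu\|_2^2=2(n^2+H)\|u\|_2^2.
\]
Consequently
\begin{equation}\label{Xprime}
X'=2nJ+2H.
\end{equation}
There is a uniform time $t_*>0$ such that $\|u\|_\infty\le C$ on $[0,t_*]$ and
$\|\nabla u(t_*)\|_2\le C$. Since the energy decreases, $X\ge-Ce^{-2\ell}$ for $t\ge t_*$.

\smallskip
{\bf Step 2.} {\it Comparison of $\log|u|$ with $\ell$.}
We use \eqref{kato} and the $L^2$--$L^\infty$ estimate for the heat semigroup on time intervals of length
$(1+g(M(t)))^{-1}$. This gives
\[
M(t)\le C+C\big(1+g(M(t))\big)^{N/4}\max_{[0,t]}\|u\|_2.
\]
Let $\ell_0$ be a large constant and $\bar\ell(t)=\max(\ell_0,\max_{[0,t]}\ell)$. It follows that
\begin{equation}\label{smooth}
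\log(a+M(t))\le\bar\ell(t)+C\log\bar\ell(t).
\end{equation}

Consider a time at which $\ell=\bar\ell$. It is larger than $t_*$ if $\ell_0$ is large.
Put $\eps=\ell^{-1}\log\ell$. Where $|u|\ge e^\ell\ell^{-p-1}$, \eqref{FG} and \eqref{smooth} give
\[
2F(u)=K\ell^p|u|^2(1+O(\eps)),\qquad 2G(u)=pK\ell^{p-1}|u|^2(1+O(\eps)).
\]
The rest of $\Omega$ carries a fraction $O(\ell^{-2p-2})$ of $\|u\|_2^2$. Thus both $P$ and $2\ell J/p$
are of the form $K\theta\ell^p(1+O(\eps))+O(\ell^{-2})$. Also $P=X+D\ge X+\lambda_1\ge\lambda_1/2$.
Therefore
\begin{equation}\label{PJ}
P=K\ell^p\big(\theta+O(\eps)\big),\qquad 2J=\frac p\ell P\big(1+O(\eps)\big).
\end{equation}
In particular $n=X+J\ge-Ce^{-2\ell}+c/\ell>0$ at such a time. Hence, once $\ell$ reaches $\ell_0$, it is
strictly increasing, and \eqref{PJ} holds at all later times.

\smallskip
{\bf Step 3.} {\it Proof of (i) and (iii).}
After $\ell$ has reached $\ell_0$, we use it as the independent variable. By \eqref{Xprime} and \eqref{PJ},
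\[
\frac{dX}{d\ell}\ge2J\ge\frac p\ell(1-C\eps)(X+\lambda_1).
\]
Since $\int^\infty\eps\,d\ell/\ell<\infty$, we get $X+\lambda_1\ge c\ell^p$. So there is a uniform
$\ell_1\ge\ell_0$ such that
\begin{equation}\label{n}
c\ell^p\le X\le n\le C\ell^p\qquad\text{whenever }\ell\ge\ell_1.
\end{equation}
If $\ell(t)\ge\ell_1$, integration gives $T<\infty$ and $\ell(t)\le C(T-t)^{-\beta}$.
Together with \eqref{smooth}, this proves~(i).

Assertion (iii) follows as in \cite{LBS26}. Continuous dependence makes $T$ lower semicontinuous. Suppose
that $T(K,u_0)<\infty$, and that $T(K_j,u_{0,j})\ge T(K,u_0)+\sigma$ for some $\sigma>0$ along a sequence
converging to $(K,u_0)$. By (i), the corresponding solutions are uniformly bounded on $[0,T(K,u_0))$.
Then so is their limit $u$, which is absurd.

\smallskip
{\bf Step 4.} {\it The mass outside $\omega$.}
Assume $T<\infty$. Then $\ell\to\infty$ by \eqref{smooth}, and so $n\to\infty$. We claim that, for almost
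every $t$ close to $T$,
\begin{equation}\label{mass}
1-\theta\le C\big(D/n+H/n^2\big).
\end{equation}
Let $\chi=\min(1,\sqrt n\dist(x,\omega))$. Outside $\omega$ we have $nu=\Delta u-(\partial_tu-nu)$.
Multiplying by $\chi^2u$ and integrating by parts gives
\[
n\|\chi u\|_2\le2\sqrt n\,\|\nabla u\|_2+\|\partial_tu-nu\|_2.
\]
Integration along the outer normal segments of $\partial\omega$, of length $2/\sqrt n$, gives
\[
\int_{\Omega\setminus\omega}|u|^2\le C\|\chi u\|_2^2+\frac Cn\|\nabla u\|_2^2.
\]
These two inequalities imply \eqref{mass}.

\smallskip
{\b Step 5.} {\it Proof of (ii).}
Let $y=1-X/(K\ell^p)$. By \eqref{PJ}, \eqref{n} and \eqref{mass},
\[
y=1-\theta+\frac D{K\ell^p}+O(\eps)\le C\,\frac{D+H/n}{\ell^p}+C\eps.
\]
By \eqref{Xprime} and \eqref{PJ}, it follows that for some $\kappa\in(0,1/2]$,
\[
\ell\frac{dy}{d\ell}=-\frac{pD+2\ell H/n}{K\ell^p}+O(\eps)\le-\kappa y+C\eps.
\]
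Hence $y\le C\ell^{-\kappa}$, and $\ell'\ge X\ge K\ell^p(1-C\ell^{-\kappa})$. Integrating from $t$ to $T$
gives $\ell\le L+CL^{1-\kappa}$. The upper bound in (ii) now follows from \eqref{smooth}.

For the lower bound, note that $a+|u|$ is a subsolution of $\partial_tU-\Delta U=KU\log^pU$. If
$\log(a+\|u(t)\|_\infty)<L(t)$ at some time, comparison with the ODE would keep $u$ bounded up to~$T$. \qed

\section{The critical case}

We now prove Theorem~\ref{T2}. By parabolic rescaling we may assume $K=1$.

\subsection{The set $S$ and the upper bound for the profile}

Set $w=(T-t)\log(a+|u|)$ on $(0,T)\times\R^N$. By \eqref{kato}, in the viscosity sense,
\begin{equation}\label{weq}
(T-t)(\partial_tw-\Delta w)\le|\nabla w|^2+1_{\overline\omega}w^2-w.
\end{equation}
By Theorem~\ref{T3}(ii), after decreasing $\kappa\in(0,1)$, we have for $t$ close to $T$
\begin{equation}\label{wmax}
1\le\max w(t)<1+\eta(t),\qquad \eta(t):=(T-t)^\kappa.
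\end{equation}
Define
\[
W^*(x)=\limsup_{t\to T,\ x'\to x}w(t,x'),\qquad S=\{W^*=1\},\qquad d(x)=\dist(x,S).
\]
The function $W^*$ is upper semicontinuous with values in $[0,1]$. By \eqref{wmax}, $S$ is a nonempty
compact subset of $\BU(u)$. Recall that $W=\cos^2(\frac12\min(d,\pi))$.

\begin{lm}\label{upper}
\begin{itemize}
\item[(i)] If $x_0\in S$ and $r>0$, then $\sup_{B(x_0,r)}w(t)\to1$ as $t\to T$.
\item[(ii)] We have $S\subset\overline\omega$ and $W^*\le W$.
\item[(iii)] If $d(x_0)>\pi$, then $x_0\notin\BU(u)$.
\end{itemize}
\end{lm}

\begin{proof}
(i) Otherwise there are $r\le1$, $\eps\in(0,1/32]$ and times $t_0$ arbitrarily close to $T$ such that
$w(t_0)<1-\eps$ on $B(x_0,r)$. Put
\[
\zeta=\tfrac12r^2+\eta^{1/3}-|x-x_0|^2,\qquad \bar w=1+2\eta-\eps\zeta^2,
\]
and consider the region $\{t_0\le t<T,\ \zeta\ge\sqrt{\eta/\eps}\}$. If $t_0$ is close to $T$, then in this
region $|x-x_0|<r$, $\zeta\le1$, $\frac12\le\bar w\le2$, and
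\[
(T-t)(\partial_t\bar w-\Delta\bar w)\ge\tfrac23\kappa\sqrt\eps\,\eta^{5/6}-C\eta,\qquad
|\nabla\bar w|^2+\bar w^2-\bar w\le16\eps^2\zeta^2+4\eta-\tfrac12\eps\zeta^2\le4\eta.
\]
So $\bar w$ is a strict supersolution of \eqref{weq}. It exceeds $w$ at $t=t_0$, and also on the lateral
boundary, where it equals $1+\eta$. Hence $w\le\bar w$, which gives $W^*(x_0)\le1-\eps r^4/4$,
a contradiction.

(ii) In the viscosity sense,
\begin{equation}\label{stat}
W^*\le|\nabla W^*|^2+1_{\overline\omega}(W^*)^2.
\end{equation}
This is the usual stability of relaxed limits \cite{BP88}. Indeed, let $W^*-\varphi$ have a strict local
maximum at $x$. Use the time variable $\vartheta=-\log(T-t)$, and let $(\vartheta_j,x_j)$ realize the upper
limit $W^*(x)$. At suitable local maxima of $w-\varphi-(\vartheta-\vartheta_j)^2$, we have
$\vartheta-\vartheta_j\to0$, the space variable tends to $x$, and $w\to W^*(x)$. Then \eqref{weq} passes to
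the limit. Testing \eqref{stat} with the constant $1$ gives $S\subset\overline\omega$.

Let $\Theta=2\arccos\sqrt{W^*}$, and suppose that $\Theta(x_1)<\lambda\min(d(x_1),\pi)$ for some $x_1$
and some $\lambda<1$. For small $\eps>0$, the lower semicontinuous function
$\Theta+\lambda\sqrt{|x-x_1|^2+\eps^2}$ has a minimum less than $\lambda\min(d(x_1),\pi)$. It is attained
at a point $x_2\notin S$, with $0<\Theta(x_2)<\pi$. So $W^*$ is touched from above at $x_2$ by a function
$\cos^2(\varphi/2)$ with $|\nabla\varphi|<1$. Then \eqref{stat} gives
$W^*(1-W^*)\le W^*(1-W^*)|\nabla\varphi|^2$ at $x_2$, which is impossible. Hence $\Theta\ge\min(d,\pi)$.

(iii) By (ii), $w\to0$ uniformly on some closed ball $\overline{B(x_0,2r)}$. Let
$\varphi=\eps(|x-x_0|-r)_+^3$, with $\eps$ so small that $|\nabla\varphi|^2\le\varphi/2$ on this ball.
For $t\ge t_0$ we have $w<\min(1/6,\eps r^3)$ there. Thus $z=\log(a+|u|)$ satisfies
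\[
\partial_tz\le\Delta z+|\nabla z|^2+\frac z{6(T-t)}.
\]
For $A$ large, $\varphi(x)/(T-t)+A(T-t)^{-1/3}$ is a strict supersolution which exceeds $z$ on the parabolic
boundary. So $z\le A(T-t)^{-1/3}$ on $B(x_0,r)$, where the potential $z^2$ is therefore bounded by an
integrable function of $t$. Up to a bounded factor, $|u|$ is then subcaloric in $B(x_0,r)$, with boundary
values at most $\exp[A(T-t)^{-1/3}]$. For $x\in B(x_0,r/2)$, the caloric Poisson kernel of this ball is at
most $Ce^{-c/(t-t')}\le Ce^{-c/(T-t')}$. Hence $u$ is bounded near $x_0$.
\end{proof}

\subsection{A second-order condition at contact points}

Fix any sequence $\delta_j\to0^+$. For $s<0$ and $x\in\R^N$ define
\[
V(s,x)=\limsup_{j\to\infty,\ (s',x')\to(s,x)}\delta_j\log\big(a+|u(T+\delta_js',x')|\big).
\]
Lemma~\ref{upper} shows that
\begin{equation}\label{Vb}
0\le V(s,x)\le W(x)/|s|,\qquad V(s,x)=1/|s|\ \text{ for }x\in S.
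\end{equation}
By stability, the upper semicontinuous function $V$ is a viscosity subsolution of
\begin{equation}\label{HJ}
\partial_sV=|\nabla V|^2+1_{\overline\omega}V^2.
\end{equation}
For solutions without sign we have no supersolution property, and the next lemma replaces it.
Given a smooth function $\Psi(s,x)$, set
\[
\cD=|\nabla\Psi|^2+\Psi^2-\partial_s\Psi,\qquad \cL=\partial_s-2\nabla\Psi\cdot\nabla.
\]

\begin{lm}\label{contact}
Let $s_*<0$ and $x_*\in\overline\omega$. Assume that $V\le\Psi$ near $(s_*,x_*)$ and that $V=\Psi>0$ at
this point. If $x_*\in\partial\omega$, assume also $\partial_\nu\Psi(s_*,x_*)>0$. Let $\Gamma\in\R$
satisfy $4D^2\Psi(s_*,x_*)<\Gamma I$. Then, at $(s_*,x_*)$,
\[
\min\big\{(\cL-\Gamma)\cD,\ (\cL-\Gamma)(\cD-\Psi^2)\big\}\le0.
\]
\end{lm}

\begin{proof}
Suppose that both quantities are positive. They involve only two derivatives of $\Psi$. So, after adding
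$|(s,x)-(s_*,x_*)|^4$ to $\Psi$, we may assume that the contact is strict. Take a small neighborhood
$\mathcal N$ of $(s_*,x_*)$ in which both quantities exceed some $\gamma>0$, $4D^2\Psi<\Gamma I$, and
$\partial_\nu\Psi>0$ on $\partial\omega$ and on $\partial\Omega$. This is possible because the two normals
coincide at any point of $\partial\omega\cap\partial\Omega$. Let $\chi\in C_c^\infty(\mathcal N;[0,1])$ be
equal to $1$ near $(s_*,x_*)$.

Write $\delta=\delta_j$ and $t=T+\delta s$. We apply Lemma~\ref{identity} with
\[
U=\chi u,\qquad \phi=-\Psi/\delta,\qquad c=-\Gamma/(2\delta),\qquad b=\Delta\phi-c.
\]
Then $Y=\cL/\delta$, $q=(\cD-\Psi^2)/\delta^2$ and $Y\phi=-\cL\Psi/\delta^2$. The terms in $\nabla v$ have
a nonnegative sum, and both boundary terms are nonnegative, since $F\ge0$.

Let $Z=\delta\log(a+|U|)$. It is bounded, and $Z\le\Psi+o(1)$ uniformly on $\operatorname{supp}\chi$.
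By \eqref{FG},
\[
U\cdot f(U)=\delta^{-2}Z^2|U|^2,\qquad G(U)=\big(\delta^{-1}Z+O(1)\big)|U|^2.
\]
Thus \eqref{main} gives
\[
\iint\Big[(\cL-\Gamma)(\cD-\Psi^2)+1_\omega\big(2Z\cL\Psi-\Gamma Z^2\big)+O(\delta)\Big]|v|^2
\le2\delta^3\|e^\phi\cP U\|_{L^2}^2.
\]
Fix a small $\eps>0$. Where $|v|\ge e^{-\eps/\delta}$, we have $\Psi-\eps\le Z\le\Psi+o(1)$. There
\[
2Z\cL\Psi-\Gamma Z^2=(\cL-\Gamma)\Psi^2+O(\eps),
\]
so the bracket is at least $\gamma/2$, both inside and outside $\omega$. Elsewhere the bracket is bounded.
It follows that
\[
\|v\|_{L^2}^2\le Ce^{-2\eps/\delta}+C\|e^\phi\cP U\|_{L^2}^2.
\]
On the support of $\cP U$, the difference $\Psi-V$ is bounded below by a positive constant. So
\eqref{cut} and \eqref{local}, with $\Lambda=C/\delta$, show that the last term is exponentially small too.
Hence $\|v\|_{L^2}\le e^{-c'/\delta}$ for some $c'>0$ and all large $j$. Using \eqref{local} once more,
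we obtain $V\le(\Psi-c')_+<\Psi$ at $(s_*,x_*)$, a contradiction.
\end{proof}

\subsection{The lower bound for the profile}

Let $\omega_0$ be the set of points $x_1\in\omega$ such that $d(x_1)<\pi$ and
\begin{equation}\label{star}
(x-x_1)\cdot\nu(x)>0\qquad\text{for all }x\in\partial\omega\text{ with }|x-x_1|\le d(x_1).
\end{equation}

\begin{pr}\label{lower}
If $x_1\in\omega_0$ and $r>0$, then $\liminf_{t\to T}\sup_{B(x_1,r)}w(t)\ge W(x_1)$.
\end{pr}

\begin{proof}
By Lemma~\ref{upper}(i), we may assume $d_1:=d(x_1)>0$. Choose $x_0\in S$ with $|x_0-x_1|=d_1$.
Put $\rho(x)=d_1-|x-x_1|$, so that $d\ge\rho$. By \eqref{Vb},
\begin{equation}\label{Vbar}
V(s,x)\le\bar V(s,x):=|s|^{-1}\cos^2(\rho_+/2).
\end{equation}

{\bf Step 1.} {\it An exact solution touching $\bar V$ along one characteristic.}
Fix $0<\rho_1<\rho_2<d_1$. Let $\alpha=\tan(\rho_1/2)$, let $\gamma>\alpha^2$, and set
\[
\zeta(\rho)=\gamma\cos^2(\rho/2)-\alpha\sin\rho,\qquad \Pi(s)=s^2+\gamma|s|-\alpha^2.
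\]
We take $\gamma$ so large that $\zeta'<0$ on $[0,\rho_2]$. Then we take $\rho_0>0$ so small that
$\zeta'<0$ on $[-\rho_0,0]$ and that the inequality in \eqref{star} holds for $|x-x_1|\le d_1+\rho_0$.
On $(-\infty,-1]\times\cK$, where $\cK$ is the closed annulus $\{-\rho_0\le\rho\le\rho_2\}$, define
\begin{equation}\label{Psi0}
\Psi_0=\frac{|s|+\zeta(\rho)}{\Pi(s)}
=\frac{\cos^2(\rho/2)}{|s|}+\frac{\big(|s|\sin(\rho/2)-\alpha\cos(\rho/2)\big)^2}{|s|\,\Pi(s)}.
\end{equation}
From $\zeta'^2+\zeta^2=\gamma\zeta+\alpha^2$ and $|\nabla\rho|=1$ we get
\begin{equation}\label{Xi}
\Xi:=\partial_s\Psi_0=|\nabla\Psi_0|^2+\Psi_0^2,\qquad\text{hence}\qquad
\partial_s\Xi=2\nabla\Psi_0\cdot\nabla\Xi+2\Psi_0\Xi.
\end{equation}
The following properties are read off from \eqref{Psi0} and the sign of $\zeta'$.
\begin{itemize}
\item[(a)] $\Psi_0\ge\bar V$. At $s=-1$, equality holds only where $\rho=\rho_1$.
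\item[(b)] $\Psi_0-\bar V\ge cs^{-2}$ on $\partial\cK$.
\item[(c)] $\Psi_0(s,x_0)\le|s|^{-1}+C|s|^{-3}$.
\item[(d)] $\Psi_0\asymp|s|^{-1}$, $\Xi\asymp s^{-2}$, $|\partial_s\Xi|\le C|s|^{-3}$, and
$4D^2\Psi_0\le\mu s^{-2}I$ for some $\mu>0$.
\item[(e)] $\nabla\Psi_0$ is a positive multiple of $x-x_1$. Hence $\partial_\nu\Psi_0>0$ on
$\cK\cap\partial\omega$.
\end{itemize}

{\bf Step 2.} {\it The time lag of $V$ behind $\Psi_0$.}
For $s\le-1$ let
\[
\lambda(s)=\sup\big\{\lambda\ge0;\ V(s,\cdot)\le\Psi_0(s-\lambda,\cdot)\text{ on }\cK\big\}.
\]
The set contains $0$, by \eqref{Vbar} and (a). Since $V(s,x_0)=1/|s|$, property (c) gives
$\lambda(s)\le C/|s|$. Recall that $V$ is upper semicontinuous and that $\Psi_0$ increases strictly with
$s$. So $\lambda$ is lower semicontinuous, and $V(s,x)=\Psi_0(s-\lambda(s),x)$ at some $x\in\cK$.

We claim that $\lambda(-1)=0$. Suppose not, and define
\[
k(s)=\int_{-\infty}^s|\sigma|^{-3/2}e^{\mu/|\sigma|}\,d\sigma.
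\]
Then $k\ge2|s|^{-1/2}$, $k(-\infty)=0$, $0<k'\le e^\mu$, and $k''/k'=3/(2|s|)+\mu/s^2$.
For small $\eps>0$, the function $\lambda-\eps k$ is positive at $s=-1$, is negative for large $|s|$, and
tends to $0$ as $s\to-\infty$. It therefore attains a negative minimum at some $s_*<-1$, and
$0\le\lambda(s_*)<\eps k(-1)$. For $s$ near $s_*$ put
\[
\Psi(s,x)=\Psi_0\big(s-\lambda(s_*)-\eps(k(s)-k(s_*)),\,x\big).
\]
Then $V\le\Psi$ on $\cK$, with equality at some point $(s_*,x_*)$. By (b) and (d), $x_*$ is interior to
$\cK$ if $\eps$ is small. In the following, the smallness required of $\eps$ does not depend on $s_*$.

Let us evaluate $\Xi$ and $\partial_s\Xi$ at the shifted time. By \eqref{Xi},
\[
\cD=\eps k'\Xi>0,\qquad
\cL\cD=\cD\Big(\frac{k''}{k'}+2\Psi-\eps k'\frac{\partial_s\Xi}{\Xi}\Big).
\]
If $x_*\notin\overline\omega$, then \eqref{HJ} gives $\cD\ge\Psi^2$ at $(s_*,x_*)$. This is impossible for
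small $\eps$, because $\cD\le C\eps\Psi^2$ by (d). So $x_*\in\overline\omega$.

Take $\Gamma=2\Psi(s_*,x_*)+\mu/s_*^2$. By (d) and (e), the hypotheses of Lemma~\ref{contact} hold.
At $(s_*,x_*)$, for small $\eps$,
\[
(\cL-\Gamma)\cD\ge\frac{\cD}{|s_*|}\Big(\frac32-C\eps\Big)>0.
\]
Moreover $\cL\Psi=\Psi^2-\cD-|\nabla\Psi|^2\le\Psi^2$, and so
\[
(\cL-\Gamma)\Psi^2\le(2\Psi-\Gamma)\Psi^2<0.
\]
Both quantities in Lemma~\ref{contact} are thus positive. This contradiction proves the claim.

\smallskip
{\bf Step 3.} {\it Conclusion.}
Since $\lambda(-1)=0$, there is $x\in\cK$ with $V(-1,x)=\Psi_0(-1,x)$. By \eqref{Vbar} and (a), we have
$|x-x_1|=d_1-\rho_1$ and $V(-1,x)=\cos^2(\rho_1/2)$. Letting $\rho_1\to d_1$, upper semicontinuity gives
$V(-1,x_1)\ge W(x_1)$. The sequence $\delta_j$ was arbitrary. Replacing it by $(1-\eps)\delta_j$, we obtain
\begin{equation}\label{later}
V(-1+\eps,x_1)\ge W(x_1)\qquad\text{for }0<\eps<1/2.
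\end{equation}

It remains to pass to the exact times $t_j=T-\delta_j$. On $[t_j,T-\delta_j/2]$, the potential
$\log^2(a+|u|)$ is at most $C\delta_j^{-2}$. For $t$ in this interval and $|x-x_1|<r/2$, \eqref{kato} and
the Gaussian kernel give
\[
|u(t,x)|\le e^{C(t-t_j)/\delta_j^2}\Big(\sup_{B(x_1,r)}|u(t_j)|
+C\|u(t_j)\|_\infty e^{-r^2/(32(t-t_j))}\Big).
\]
Therefore
\[
V(-1+\eps,x_1)\le C\eps+\max\Big\{\limsup_{j\to\infty}\sup_{B(x_1,r)}w(t_j),\ 1-\frac{r^2}{32\eps}\Big\}.
\]
We use \eqref{later} and let $\eps\to0$. This gives $\limsup_j\sup_{B(x_1,r)}w(t_j)\ge W(x_1)$ for every
sequence $t_j\to T$, which is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

The two inclusions in (i) follow from the definition of $S$ and Lemma~\ref{upper}(iii). Since $W>0$ on
$\omega_0$, Proposition~\ref{lower} gives $\omega_0\subset\BU(u)$. The set $\omega_0$ is open, by compactness
of $\partial\omega$. It contains $S\cap\omega$. If $S\cap\omega$ is empty, it contains the center of any
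small ball in $\omega$ which is tangent to $\partial\omega$ at a point of $S$. So $\omega_0$ is nonempty,
and (i) is proved.

If $\omega$ is convex, then \eqref{star} always holds, and $\omega_0=\omega\cap\{d<\pi\}$. Since
$S\subset\overline\omega$, convexity also gives $\overline{\omega_0}=\overline\omega\cap\{d\le\pi\}$.
As $\BU(u)$ is closed, this identifies $\BU(u)\cap\overline\omega$. Finally, the limit in (ii) follows from
Lemma~\ref{upper}(ii), Proposition~\ref{lower}, the continuity of $W$, and $w\ge0$. \qed

\section{Proof of the blow-up controllability result}

The construction rests on a duality argument of Runge type; for Runge approximation by caloric functions,
see \cite{Jon75}.

\begin{lm}\label{runge}
Let $\mathcal V\subset\Omega$ be a connected open set which meets $\omega$. Let $I\subset(0,T)$ be an open
interval, $(t_0,x_0)\in I\times\mathcal V$, $i\in\{1,\dots,m\}$ and $\eps>0$. There is
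$h\in C_c^\infty(I\times\omega)$ such that the solution of \eqref{ctrl} with $u_0=0$ satisfies
\[
u_i(t_0,x_0)\ge1/\eps,\qquad
|u|\le\eps\ \text{ on }\ \cK:=([0,T]\times\overline\Omega)\setminus(I\times\mathcal V).
\]
\end{lm}

\begin{proof}
Otherwise, by linearity, $|u_i(t_0,x_0)|\le C\max_\cK|u|$ for all such $h$. By the Hahn--Banach and Riesz
theorems, there is a finite vector measure $\mu$ on $\cK$ such that
$\mu'=e_i\delta_{(t_0,x_0)}-\mu$ annihilates all the corresponding solutions. Let $\mathcal G$ be the
Dirichlet heat kernel, and set
\[
\varphi(s,y)=\int_{\{t>s\}}\mathcal G(t-s,x,y)\,e^{(t-s)\mathsf A^\top}d\mu'(t,x).
\]
Then $\varphi\in L^1((0,T)\times\Omega)$. By Fubini's theorem, $\mathsf B^\top\varphi=0$ almost everywhere
in $I\times\omega$. Moreover
\begin{equation}\label{adj}
-\partial_s\varphi-\Delta\varphi-\mathsf A^\top\varphi=e_i\delta_{(t_0,x_0)}\qquad\text{in }I\times\mathcal V.
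\end{equation}
For $s\ne t_0$, the smooth representative of $\varphi(s,\cdot)$ is real analytic in $\mathcal V$.
So $\mathsf B^\top\varphi=0$ almost everywhere in $I\times\mathcal V$.

Suppose that $\mathsf B^\top(\mathsf A^\top)^k\varphi=0$ in $I\times\mathcal V$. Applying this matrix to
\eqref{adj} gives
\[
-\mathsf B^\top(\mathsf A^\top)^{k+1}\varphi=\mathsf B^\top(\mathsf A^\top)^ke_i\,\delta_{(t_0,x_0)}.
\]
The left-hand side is an integrable function, so both sides vanish. By induction,
$\mathsf B^\top(\mathsf A^\top)^ke_i=0$ for all $k\ge0$. This contradicts the Kalman condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
{\bf Step 1.} {\it Necessity.}
Suppose that $E=\BU(u)$ has a component disjoint from $\overline\omega$. In a compact space, each component
is the intersection of the open and closed sets which contain it. So some nonempty relatively open and
closed set $E_1\subset E$ is disjoint from $\overline\omega$. Let $O$ be an open neighborhood of $E_1$ whose
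closure misses $\overline\omega\cup(E\setminus E_1)$. Then $u$ is bounded on
$(0,T)\times\partial(O\cap\Omega)$, and $e^{-\|\mathsf A\|t}|u|$ is subcaloric in $O\cap\Omega$.
By the maximum principle, $u$ is bounded in $(0,T)\times(O\cap\Omega)$, a contradiction.

\smallskip
{\bf Step 2.} {\it Sufficiency.}
Choose $y_n\in E$ and $i_n\in\{1,\dots,m\}$ such that, for each $i$, every point of $E$ is a cluster point
of the subsequence $(y_n)_{i_n=i}$. Let $E_n$ be the component of $E$ containing $y_n$. Each point of $E_n$
has an open neighborhood of diameter less than $1/n$ whose intersection with $\Omega$ is connected. Let
$\mathcal V_n$ be the union of these intersections. It is connected, because $E_n$ is connected and two
open sets which meet at a point of $\overline\Omega$ also meet in $\Omega$. It meets $\omega$, because
$E_n$ meets $\overline\omega$. It lies within distance $1/n$ of $E$.

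Pick $x_n\in\mathcal V_n$ with $|x_n-y_n|<1/n$, disjoint open intervals $I_n\subset(0,T)$ tending to $T$,
and times $t_n\in I_n$. Apply Lemma~\ref{runge} to $\mathcal V_n$, $I_n$, $(t_n,x_n)$, $i_n$ and
$\eps=2^{-n}$. This gives controls $h^n$ and solutions $u^n$. The sum $h=\sum_nh^n$ is locally finite on
$[0,T)$, and the corresponding solution is
\[
u=u^0+\sum_{n\ge1}u^n,
\]
where $u^0$ is the bounded uncontrolled solution. We have $u_{i_n}(t_n,x_n)\ge2^n-C$, so
$E\subset\BU(u_i)$ for every $i$. If $x\notin E$, then some neighborhood of $x$ meets only finitely many
$\mathcal V_n$. On this neighborhood $|u^n|\le2^{-n}$ for large $n$, and each remaining term is bounded.
Hence $x\notin\BU(u)$.
\end{proof}

\end{document}
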